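\documentclass[oneside]{amsbook}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmR}{Rigidity Theorem}
\newtheorem*{thmV}{Theorem on Vertices}
\newtheorem*{thmE}{Theorem on Edges}
\newtheorem*{thmS}{Theorem on Escape Regions}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{section}{chapter}

\newcommand{\Sp}{\mathcal S_p}
\newcommand{\C}{\mathbb C}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\tF}{\widetilde F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\frontmatter

\title{Parameter rays at parabolic points\\ of Milnor's cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F10, 37F46}
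\keywords{Complex dynamics; cubic polynomials; parameter rays; laminations}

\begin{abstract}
Cubic polynomials with a marked critical point of period $p$ form a
smooth curve, which Bonifant and Milnor tessellate by the parameter
rays landing at parabolic maps. They conjectured that at most four
edges meet at a parabolic vertex, and that the orbit portrait changes
across an edge if and only if another edge has the same landing point.

We prove both conjectures for all periods. We find the edges at every
parabolic map, their cyclic order, and the portraits between them. We
also show that the landing pattern in each escape region is unlinked,
whatever the genus of the curve. The proofs rest on a rigidity theorem
for parabolic maps, obtained by the method of smart criticality of
Blokh, Oversteegen, Ptacek and Timorin.
\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

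For $p\ge1$, let $\Sp$ be the set of cubic polynomials
\[
F(\zeta)=\zeta^3-3a^2\zeta+2a^3+v,\qquad (a,v)\in\C^2,
\]
whose \emph{marked} critical point $a$ has exact period $p$. This is a
smooth affine curve \cite{M09}, and it is connected \cite{AK}. The maps
for which the \emph{free} critical point $-a$ tends to infinity fill
finitely many punctured disks, called \emph{escape regions} \cite{BKM}.
Each of them is foliated by parameter rays.

In the quadratic family, every parabolic parameter other than the cusp
of the main cardioid receives exactly two rational parameter rays. Two
features of that family are missing in $\Sp$. A parameter ray is no
longer determined by its angle, and the parameter space is no longer a
plane: its genus grows rapidly with $p$. In this paper we determine the
rational parameter rays that land at each parabolic map of $\Sp$.
Background on complex dynamics can be found in \cite{M06}.

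\section{Tessellations and orbit portraits}

Let $\si$ denote tripling on the circle $\mathbb R/\mathbb Z$. A chord
of the circle is \emph{critical} if its two endpoints have the same
image. If $-a$ escapes, then the co-critical point $2a$ lies on a
dynamic ray of some angle $\theta$, and the rays of angles
$\theta\pm\frac13$ crash together at $-a$. We write $c(\theta)$ for the
critical chord with endpoints $\theta\pm\frac13$. The B\"ottcher
coordinate of $2a$ makes each escape region a finite holomorphic
covering of the exterior of the unit disk. A \emph{parameter ray of
angle $\theta$} is a lift of the radial line of angle $\theta$.

A parameter ray is an \emph{edge of period $q$} if $c(\theta)$ has an
endpoint of exact period $q$. By the Landing Theorem of Bonifant and
Milnor \cite[Section 2]{BM}, such a ray lands at a parabolic map of
\emph{ray period} $q$, that is, the dynamic rays at its parabolic cycle
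have period $q$. All other rational parameter rays land at Misiurewicz
maps. The edges of period $q$ form a tessellation of the compactified
curve.

The \emph{period $q$ portrait} of a map records which dynamic rays of
period $q$ land together. It is constant on each face of the
tessellation. An edge is \emph{inactive} if the portraits on its two
sides are equal, \emph{primary} if one is strictly contained in the
other, and \emph{secondary} otherwise. It is a \emph{dead end} if no
other edge has the same landing point. The following two conjectures
are stated in \cite[Section 1]{BM}.

\begin{enumerate}
\item[(A)] At most four edges land at any parabolic map.
\item[(B)] An edge is inactive if and only if it is a dead end.
\end{enumerate}

Bonifant and Milnor also report that, in all their examples, the
relations that change around a vertex can be recovered from the angles
of its edges.

\section{Previous work}

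The quadratic theory is due to Douady and Hubbard \cite{DH}. Thurston
\cite{T} recast it in terms of laminations, and other proofs were given
by Milnor \cite{M00} and Schleicher \cite{S}. The curve $\mathcal S_1$,
which is a plane with one escape region, was studied by Milnor
\cite{M09} and Roesch \cite{R}. For general $p$, Arfeux and Kiwi
\cite{AK} used pairs of parameter rays with a common landing point to
pass between escape regions. Laminations on the boundaries of cubic
hyperbolic components were recently studied by Wang \cite{W}.

The closest work is \cite{BM}. Besides the Landing Theorem, it contains
a study of the change of portrait across an edge, a stability theorem
for parabolic limits, and descriptions of vertices with two, three and
four edges. Our Section~\ref{s:cross} overlaps with this material; we
give full proofs in the form that we need. What we add is that the list
of vertices is complete. The main point is that two edges of the same
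angle never land together.

\section{Overview of the method}

Blokh, Oversteegen, Ptacek and Timorin \cite{BOPT} compare two invariant
laminations by inscribing quadrilaterals in their critical sets. The
diagonals of these quadrilaterals are critical chords, called
\emph{spikes}. Suppose that corresponding quadrilaterals share a spike
or have alternating vertices. Then every leaf of one lamination misses
some spike of the other. By choosing the spike anew at each iterate, one
can follow leaves of both laminations as if they belonged to one. This
is the principle of \textbf{smart criticality}.

Their Second Rigidity Theorem does not cover $\Sp$, since its
hypothesis fails when the two cycles of Fatou components touch. Their
theorem on slices requires the fixed critical chords to have infinite
orbits. We adapt the method instead.

For a parabolic map, a spike joins a ray at the parabolic point to its
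sibling on the other side of the Fatou component of $-a$. Following
\cite{BOPT}, we single out certain spikes as \emph{legal}. The
\emph{tag} of the map is the convex hull of the angles $\theta$ for
which $c(\theta)$ is a legal spike. (Co-critical sets are used as tags
in \cite{BOPT2}.) The other critical set is recorded by a
\emph{marking}, a sufficiently rich finite set of rays landing on the
boundary of the Fatou component of $a$. Precise definitions are in
Section~\ref{s:spikes}.

\begin{thmR}
If two parabolic maps in $\Sp$ have a common marking and their tags
intersect, then the maps coincide.
\end{thmR}

We show that the chord $c(\theta)$ of every edge is a legal spike of its
landing map. If two edges of the same angle landed together, the
Rigidity Theorem would force many neighboring pairs of edges to land
together as well. These pairs would produce infinitely many handles in
$\Sp$, which is impossible. A second application, to crossing tags,
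concerns escape regions.

\section{Main applications}

A hyperbolic component of $\Sp$ has \emph{type D} if its maps have an
attracting cycle other than the marked one. Its \emph{root} is the
boundary point at which the multiplier of this cycle tends to $1$. The
first theorem proves (A).

\begin{thmV}
Let $F\in\Sp$ be parabolic, and suppose that $k$ cycles of dynamic rays
land on its parabolic cycle. Then exactly $k$ edges land at $F$ if the
multiplier is $1$, and exactly $2k$ otherwise. Their angles are distinct
and are the vertices of the tag of $F$. In particular, their number is
$1$, $2$, $3$ or $4$. Moreover, $F$ is the root of exactly one component
of type D.
\end{thmV}

The second theorem proves (B) and confirms the observation that follows
it.

\begin{thmE}
A dead end is inactive. If at least two edges land at a parabolic map,
then exactly two of them are primary and the others are secondary. The
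changes of portrait around a vertex are determined by the angles of its
edges.
\end{thmE}

When $-a$ escapes, the two crashing rays divide the plane into two
\emph{sides}, whose angles fill arcs of lengths $\frac13$ and $\frac23$.
The \emph{kneading invariant} records the side of each point $F^j(a)$.
It is constant on an escape region, though different regions may have
the same invariant \cite{BKM}.

\begin{thmS}
Two edges with a common landing point lie in the same escape region if
and only if they have the same kneading invariant. If two edges of an
escape region land at $F$, and two others land at $F'\ne F$, then the two
pairs do not alternate in the circle of rays of that region.
\end{thmS}

We do not consider irrational parameter rays, or the conjectures of
\cite{BM} on Mandelbrot copies and on Misiurewicz points.

\section{Organization of the paper}

Chapter~\ref{c:gen} collects known facts and introduces spikes and
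markings. In Chapter~\ref{c:link} we develop smart criticality and prove
the Rigidity Theorem. The applications are proved in
Chapter~\ref{c:app}.

\chapter{Parabolic maps: general properties}\label{c:gen}

\section{Basic facts}

We write $K$ and $J$ for the filled Julia set and the Julia set, and $B$
for the Fatou component of $a$. If a map is parabolic, is of type D, or
has an escaping critical point, then its first return to $B$ is
conjugate to $\zeta^2$ on the disk. This defines \emph{internal rays} of
$B$. The \emph{rational lamination} of a map with connected $J$ records
which rational dynamic rays land together.

We use the Landing Theorem and the following known facts.

\begin{enumerate}
\item[(F1)] \cite{DH,M06} For a parabolic map in $\Sp$, the set $J$ is
connected, locally connected and free of critical points. Bounded Fatou
components are Jordan domains, and the closures of two of them share at
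most one point. The rays landing at a (pre)periodic point $y$ have the
same period and preperiod. They cut the plane into finitely many
\emph{sectors}. Each sector contains one component of $K\sm\{y\}$, and
at most one bounded Fatou component with $y$ on its boundary. The map
takes germs of sectors at $y$ bijectively to those at the image of $y$,
preserving circular order.

\item[(F2)] \cite{DH,GM} A dynamic ray is smooth unless $-a$ escapes
and the orbit of its angle contains an endpoint of $c(\theta)$. A smooth
periodic ray lands at a repelling or parabolic point. Suppose that a
smooth rational ray lands at a point whose orbit reaches a repelling
cycle and contains no critical point. Then under perturbation the closed
ray moves continuously and lands at the holomorphic continuation of that
point. The same holds for internal rays.

\item[(F3)] \cite{K} For a cubic polynomial with connected Julia set, at
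most three cycles of rays land on one cycle of points. If there are
three, then the rays have the same period as the points.

\item[(F4)] \cite{M09} The multiplier of the second attracting cycle
maps a component of type D conformally onto the unit disk. The rational
lamination is constant on the component. Its \emph{center} is
postcritically finite, and a monic centered postcritically finite
polynomial is determined by its rational lamination \cite{P,IK}.
\end{enumerate}

For each $q$, only finitely many $F\in\Sp$ are such that $F^q$ has a
fixed point of multiplier $1$, because these maps form a bounded
algebraic set. In a component of type D, the maps whose multipliers tend
to $1$ have a connected cluster set by (F4). This set is finite, so the
root is well defined.

\section{Spikes and markings}\label{s:spikes}

Let $F$ be parabolic. Since $-a$ is the only available critical point,
there is exactly one cycle of parabolic basins. Let $U\ni-a$ be its
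critical component and $q$ the period of $U$. The first return maps on
$\partial U$ and $\partial B$ are conjugate to doubling; this defines
internal angles on both curves. The parabolic point $z\in\partial U$ has
internal angle $0$. Let $z^*\in\partial U$ have internal angle
$\frac12$, so that $F(z^*)=F(z)$.

By (F1), an iterate of $F$ fixes the rays at $z$ if and only if it fixes
$U$. Thus $q$ is the ray period. Let $z$ have period $n$, and put
$r=q/n$. The multiplier of $z$ is a primitive $r$-th root of unity, and
$z$ is a fixed point of multiplicity $r+1$ for $F^q$ and for each of its
iterates. If $G\ne F$ is close to $F$, then $G^q$ has $r+1$ distinct
fixed points near $z$. When $r>1$, one of them, the \emph{central}
point, has period $n$. The other $r$ are cyclically permuted by $G^n$.

If $k$ cycles of rays land on the parabolic cycle, then $N=rk$ rays land
at $z$. Number the angles of the rays at $z$ and at $z^*$ in circular
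order as
\[
w_1<\dots<w_N<w_1^*<\dots<w_N^*,\qquad \si(w_i^*)=\si(w_i).
\]
The angles $w_i$ and $w_j$ lie on one cycle if and only if $i\equiv
j\pmod k$. By (F3), we have $k\le3$ if $r=1$, and $k\le2$ if $r>1$.

\begin{dfn}[Legal spikes and tags]
The \emph{spikes} of $F$ are the critical chords $s_i=\ol{w_iw_i^*}$.
The spike $s_i$ and its index are \emph{legal} if $i\le k$ or $i>N-k$.
Define $\theta_i$ by $c(\theta_i)=s_i$. The \emph{tag} of $F$ is the
convex hull of the angles $\theta_i$ with legal $i$.
\end{dfn}

There are $k$ legal spikes if $r=1$, and $2k$ otherwise. The image of
the tag corresponds to the minor set of \cite{BOPT}.

\begin{dfn}[Markings]
Consider a map that is parabolic, is of type D, or has an escaping
critical point. A \emph{marking} is a finite set $A$ of rational angles
with the following properties.
\begin{enumerate}
\item The ray of each angle in $A$ is smooth and lands together with a
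rational internal ray of $B$, at a point whose orbit reaches a repelling
cycle. Different angles correspond to different internal rays.
\item Every open arc of length $\frac13$ contains at least two of these
internal angles.
\item The set $A$ contains the endpoints of a critical chord $\kappa$,
both non-periodic.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l:mark}
Markings have the following properties.
\begin{enumerate}
\item For every $L$, a parabolic map has a marking in which all external
and internal angles have eventual periods greater than $L$.
\item A marking persists under small perturbations, throughout a
component of type D, and along any path in an escape region on which the
endpoints of $c(\theta)$ stay off the forward orbit of $A$. In
particular, we can speak of a marking of a parameter ray.
\item A marking of an edge of period $q$ is a marking of its landing map
in each of two cases: if $q$ exceeds the eventual periods of all its
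external and internal rays, or if all its external and internal angles
have eventual periods greater than $q$.
\item The chord $\kappa$ is disjoint from all spikes if the map is
parabolic, and from $c(\theta)$ if $-a$ escapes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a sufficiently dense finite set of rational internal angles of
eventual periods greater than $L$ and $q$, including an antipodal pair
of non-periodic angles. The corresponding points of $\partial B$ never
reach the parabolic cycle. Choose one external ray at each of them, so
that the rays at the antipodal pair have the same image.

(2) By (F2), in each of these situations the rays move continuously, and
landing together is an open and closed condition.

(3) For the landing map, none of these rays lands in the grand orbit of
$z$. For external rays this is clear from their periods. If an internal
ray of period $m$ lands on the parabolic cycle, then $q$ divides $m$ by
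(F1), while its internal angle has period at most $q$. So all the rays
are stable at the landing map by (F2), and we can pass to the limit.

(4) The chord $\kappa$ is realized in the plane by two external and two
internal rays. This curve is disjoint from the curve that realizes a
spike through $U$, and from the two crashing rays.
\end{proof}

\section{Hyperbolic perturbations}

The next lemma follows the classical argument for quadratic polynomials
\cite{DH,M00}.

\begin{lem}\label{l:hyp}
A parabolic map $F$ is the root of some component of type D. Every such
component contains a path tending to $F$ along which all closed rational
rays converge to those of $F$. It has the same rational lamination as
$F$ and inherits all markings of $F$.
\end{lem}

\begin{proof}
If $r=1$, pass to a double cover of a parameter disk, so that both fixed
points near $z$ are holomorphic functions; let $y$ be either one. If
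$r>1$, let $y$ be the central point. Let $\mu$ be the multiplier of
$G^q$ at $y$, and $\rho$ its common multiplier at the other $r$ points.
These functions are holomorphic, non-constant, and equal to $1$ at $F$.
The sum of fixed point indices
\[
\frac1{1-\mu}+\frac r{1-\rho}
\]
is bounded, so $(1-\rho)/(\mu-1)\to r$. Hence each of the local sectors
on which $|\rho|<1$ contains a path tending to $F$ on which $\mu$ is
real and greater than $1$.

Each of these sectors lies in a component of type D with root $F$.
Conversely, every component with root $F$ contains such a sector, for a
suitable choice of $y$. Indeed, its attracting cycle tends to the
parabolic cycle and so passes through one of the $r+1$ points. For $r>1$
this is not the central point, whose multiplier does not tend to $1$.

After removing non-resonant terms, we have
$G^q(\zeta)=\mu\zeta(1+\zeta^r+O(\zeta^{r+1}))$ in a coordinate centered
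at $y$ and holomorphic in the parameter. In terms of
$Z=-1/(r\zeta^r)$, the local inverse is
\[
Z\mapsto\mu^rZ-1+O(|Z|^{-1/r}).
\]
On a fixed half-plane $\operatorname{Re}Z<-L$, it lowers the real part
by at least $\frac12$ whenever $\mu\ge1$. Each ray of $F$ at $z$ has a
fundamental segment in such a repelling petal. Therefore, along our
path, these rays land at $y$ and converge uniformly.

The other periodic rays converge by (F2) or by taking images.
Preperiodic rays converge by taking preimages, since $J(F)$ contains no
critical point. For the same reason, two given rational rays land
together near the end of the path if and only if they do so for $F$. Now
apply (F4) and Lemma~\ref{l:mark}(2).
\end{proof}

\begin{cor}\label{c:det}
A parabolic map is the root of exactly one component of type D. Two
parabolic maps with the same rational lamination and a common marking
coincide.
\end{cor}

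\begin{proof}
Consider two components of type D with the same rational lamination and
a common marking. By (F4), their centers are the same polynomial. The
marking identifies $B$, hence the marked critical point. So the
components coincide, and both claims follow from Lemma~\ref{l:hyp}.
\end{proof}

\chapter{Linked parabolic maps}\label{c:link}

\section{Legal quadrilaterals}

Let $F$ be parabolic. List the legal indices as $1,\dots,k$ if $r=1$,
and as
\[
N-k+1,\dots,N,1,\dots,k
\]
if $r>1$. We call $\{1,\dots,k\}$ the \emph{first block} and
$\{N-k+1,\dots,N\}$ the \emph{last block}.

\begin{dfn}[Legal quadrilaterals, cf.\ \cite{BOPT}]
A \emph{legal quadrilateral} $Q$ is the convex hull of two spikes $s_i$,
$s_j$ whose indices are consecutive in this list. Its \emph{axis} is the
chord $\ol{w_iw_j}$. A single legal spike counts as a degenerate legal
quadrilateral. The \emph{holes} of $Q$ are the arcs complementary to its
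vertices. A chord \emph{avoids} $Q$ if its endpoints lie in the closure
of one hole.
\end{dfn}

The next lemma is a version of the legal modification of \cite{BOPT}.

\begin{lem}\label{l:mod}
For every legal quadrilateral $Q$, there is a forward invariant family
$\lam$ of chords that avoid $Q$ and generate the rational lamination of
$F$ as an equivalence relation. If $Q$ is non-degenerate, then $\lam$
contains its axis.
\end{lem}

\begin{proof}
We first choose chords among the angles $w_i$, with indices modulo $N$.
If $r=1$, take $\ol{w_iw_{i+1}}$ for $1\le i<N$. Let $r>1$. If the
spikes of $Q$ are $s_N$ and $s_1$, take all chords. Otherwise take
$\ol{w_iw_{i+1}}$ for all $i$ not divisible by $k$. Add the chords
$\ol{w_{jk}w_{(j+1)k}}$ if the indices of $Q$ lie in the first block,
and the chords $\ol{w_{jk+1}w_{(j+1)k+1}}$ if they lie in the last.

In each case the chosen chords connect all the $w_i$, form a
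$\si^n$-invariant set, and avoid $Q$. Their copies among the $w_i^*$
avoid $Q$ by symmetry. Transport the choice to the whole grand orbit of
$z$ by the bijections in (F1). At every other (pre)periodic point, take
all chords between its rays.

If $y\ne z,z^*$, then $\ol U\sm\{y\}$ is connected, so all vertices of
$Q$ lie in one sector at $y$. Hence the chords at $y$ avoid $Q$.
\end{proof}

\textbf{In the rest of this chapter, $F$ and $F'$ are parabolic maps
with a common marking $A$ and intersecting tags.} Primes denote objects
that belong to $F'$.

\begin{lem}\label{l:link}
There are legal quadrilaterals $Q$ of $F$ and $Q'$ of $F'$ that either
are one and the same spike, or are non-degenerate and have strictly
alternating vertices.
\end{lem}

\begin{proof}
A common vertex of the tags gives a common legal spike. Suppose that
there is none. Join the vertices of each tag by a chain of chords,
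following the list of legal indices. The chains are connected and their
convex hulls meet, so a chord of one crosses a chord of the other.

By Lemma~\ref{l:mark}(4), the endpoints of these two chords lie in the
open arc of length $\frac13$ cut off by $\kappa$. Their translates by
$\frac13$ and $\frac23$ therefore alternate, and these translates are
the vertices of two legal quadrilaterals.
\end{proof}

Fix such $Q$ and $Q'$, and the families $\lam$ and $\lam'$ given by
Lemma~\ref{l:mod}.

\section{Smart criticality}

Part (3) below is the accordion argument of \cite{BOPT}.

\begin{lem}\label{l:smart}
Let $\ell\in\lam'$.
\begin{enumerate}
\item One of the two open arcs cut off by $\ell$ contains at most one
point of $A$.
\item Some spike of $Q$ does not cross $\ell$. If $Q$ is non-degenerate,
then some spike of $Q$ is disjoint from $\ell$.
\item Let $Q$ be non-degenerate, with axis $e$. If $\ell$ is periodic
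and all the chords $\si^{jq}(\ell)$ cross $e$, then $\si^q$ fixes the
endpoints of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the rays of $\ell$ land at $y$ for $F'$. Since $\ol{B'}\sm\{y\}$
is connected, all rays of $A$ lie on one side of $\ell$, except possibly
one that lands at $y$.

(2) This is clear if $Q=Q'$ is a spike. Otherwise the closure of a hole
of $Q'$ contains just one vertex of $Q$. The spike that does not end at
this vertex is disjoint from every chord with endpoints in that closure.

(3) Let $Y_m$ be the finite set of endpoints of $\si^m(e)$ and of all
the chords $\si^{m+jq}(\ell)$. Assume inductively that these chords
cross $\si^m(e)$. By (2), with the maps interchanged, we can choose a
spike $s'$ of $Q'$ disjoint from $\si^m(e)$. The choice depends on $m$.

None of our chords crosses $s'$. None of them meets $\kappa$, since the
rays of $\kappa$ land at non-periodic points for both maps. Hence $Y_m$
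lies in the closure of one of the three parts into which $s'$ and
$\kappa$ divide the disk. There $\si$ weakly preserves circular order,
and it is injective on periodic angles. So $\si$ preserves the order of
$Y_m$, and the induction continues.

Thus $\si^q$ permutes $Y_0$ and preserves its circular order. It fixes
the endpoints of $e$, so it is the identity on $Y_0$.
\end{proof}

We now read these restrictions in the dynamical plane of $F$. Identify
the closure of each bounded Fatou component with the closed disk, so
that on boundaries $F$ becomes $\zeta^2$ for $B$ and $U$, and the
identity for all other components. Extend these formulas to the
interiors. The result is a map $\tF$ of $K$ that equals $F$ on $J$.

An arc in $K$ is \emph{regulated} if it meets the closure of each Fatou
component within a union of two radii. Any two points are joined by a
unique regulated arc. As in \cite{DH,P}, the map $\tF$ takes a regulated
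arc homeomorphically onto a regulated arc unless it folds it at a
critical center. For an arc with ends in $J$, a fold means that the arc
contains a diameter of $B$ or of $U$. For a chord $\ell$, let $I(\ell)$
be the regulated arc between the landing points of its endpoints.

For $1\le j<N$, put
\[
S_j=(w_j,w_{j+1}),\quad S_j^*=(w_j^*,w_{j+1}^*),\quad
X^+=(w_N,w_1^*),\quad X^-=(w_N^*,w_1).
\]
Follow the regulated arc from the landing point of an angle to the
center of $U$. According as the angle lies in $[w_1,w_N]$, $X^+$,
$[w_1^*,w_N^*]$ or $X^-$, the arc enters $U$ at an internal angle in
$\{0\}$, $(0,\frac12)$, $\{\frac12\}$ or $(\frac12,1)$. Every spike
separates $X^+$ from $X^-$, and $S_j$ from $S_j^*$. So, for
$\ell\in\lam'$, Lemma~\ref{l:smart}(2) gives:
\begin{equation}\tag{$*$}
\text{$\ell$ joins neither $X^+$ to $X^-$ nor $S_j$ to $S_j^*$.}
\end{equation}
Lemma~\ref{l:smart}(1) and the definition of a marking give:
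\begin{equation}\tag{$**$}
\text{$I(\ell)$ contains no two radii of $B$ at angular distance
$\ge\tfrac13$.}
\end{equation}
Let $D$ be the diameter of $U$ from $z$ to $z^*$.

\begin{lem}\label{l:step}
Let $\ell\in\lam'$. If $I(\ell)\not\supset D$, then $\tF$ maps $I(\ell)$
homeomorphically onto $I(\si\ell)$. If $I(\ell)\supset D$, then the map
that equals $\tF$ off $D$ and collapses $D$ to $F(z)$ is a monotone
surjection onto $I(\si\ell)$. In both cases, if $I(\ell)$ is not a
point, then neither is $I(\si\ell)$.
\end{lem}

\begin{proof}
By $(*)$ and $(**)$, the only diameter of $B$ or $U$ that $I(\ell)$ can
contain is $D$. Suppose that it does. The parts of $I(\ell)$ beyond $z$
and beyond $z^*$ are mapped injectively. If both are non-trivial, then
by $(*)$ their images leave $F(z)$ in different sectors. They cannot
both be trivial, since the endpoints of $\ell$ have the same preperiod.
\end{proof}

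Legality is used in the next lemma.

\begin{lem}\label{l:nofold}
If $\ell\in\lam'$ is periodic, then $I(\ell)$ does not contain $D$.
\end{lem}

\begin{proof}
Suppose that it does. Write $\ell=\ol{xy}$ with $x\in[w_1,w_N]$ and
$y\in S_h^*$. By Lemma~\ref{l:step}, the point $F^j(z)$ lies on
$I(\si^j\ell)$ for every $j$. It divides this arc into an $x$-part,
possibly trivial, and a $y$-part. We follow the sectors in which the two
parts leave $F^j(z)$. Each sector is carried along by $F$, except when
its part begins with $D$ and is collapsed. The whole configuration is
periodic, so the $y$-part is collapsed again and again.

Call a sector at the parabolic cycle \emph{special} if it is in the
orbit of the sector of $U$ at $z$. The other special sectors at $z$
correspond to the arcs $S_j$ with $k\mid j$. A part in a non-special
sector is never collapsed afterwards. The collapse moves the $y$-part to
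the image of the sector $S_h$, so $k\mid h$. Thus $r>1$ and $k\le h\le
N-k$.

For such $y$, a spike $s_i$ of the first block crosses $\ell$ unless
$x\in[w_1,w_i]$. A spike $s_i$ of the last block crosses $\ell$ unless
$x\in[w_i,w_N]$. In particular, $\ell$ meets both $s_1$ and $s_N$. By
Lemma~\ref{l:smart}(2), the indices of $Q$ therefore lie in a single
block. By symmetry, let it be the first.

It follows that whenever the $y$-part is collapsed, the current image of
$x$ lies in $[w_1,w_k]$. In other words, it is one of the $k$ rays that
immediately follow the sector of the $y$-part, or it lies in a
non-special sector between them. So the $x$-part is never collapsed, and
its ray or sector is always carried along by $F$. But a collapse moves
the $y$-part to a different special sector. Hence, at the next collapse,
the $x$-part is not in the block of rays that follows the sector of the
$y$-part. This is a contradiction.
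\end{proof}

\section{Rigidity}

\begin{prop}\label{p:land}
For every $\ell\in\lam'$, the two rays of $\ell$ land together for $F$.
\end{prop}

\begin{proof}
Suppose that $I=I(\ell)$ is not a point. By Lemma~\ref{l:step}, we may
assume that $\ell=\ol{xy}$ is periodic. By Lemma~\ref{l:nofold}, all
iterates of $\tF$ are injective on $I$, and some iterate $f$ maps $I$
onto itself and fixes its ends.

Every fixed point $u\in I\cap J$ of $f$ repels on each side. Indeed, if
a side begins with a radius, then $f$ pushes its points toward the
center. Otherwise points of $J$ accumulate at $u$ from that side. If
that side were not repelling, such a point would have its whole
$f$-orbit in an arbitrarily small punctured neighborhood of $u$. This
cannot happen at a repelling or parabolic point. So the fixed point next
to an end of $I$ is not in $J$. It is then the center of a periodic
Fatou component, and we may assume that this component is $B$ or $U$.

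Let $I$ pass through this component along the radii of internal angles
$\tau\ne\tau'$, on the sides of $x$ and $y$ respectively. At each return
these angles are doubled, and both are periodic. Under doubling, two
distinct periodic angles eventually reach distance at least $\frac13$.
By $(**)$, the component is $U$. If both angles were non-zero, then by
$(*)$ they would have the same binary expansion. So we may assume that
$\tau=0$ and $\tau'\ne0$.

The angles $\si^{jq}(y)$ then visit both $X^+$ and $X^-$, so
$\si^q(y)\ne y$. Since $x$ and $y$ have the same period, $x$ is not one
of the $w_i$. As $F^q$ fixes every sector at $z$, all the angles
$\si^{jq}(x)$ lie in one arc $S_h$.

A chord from $S_h$ to $X^+$ crosses every spike $s_i$ with $i>h$, and a
chord from $S_h$ to $X^-$ crosses every $s_i$ with $i\le h$. By
Lemma~\ref{l:smart}(2), the quadrilateral $Q$ has two spikes $s_i$,
$s_{i'}$ with $i\le h<i'$. But then all the chords $\si^{jq}(\ell)$
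cross its axis. Lemma~\ref{l:smart}(3) gives $\si^q(y)=y$, a
contradiction.
\end{proof}

\begin{proof}[Proof of the Rigidity Theorem]
By Lemma~\ref{l:mod} and Proposition~\ref{p:land}, the rational
lamination of $F'$ is contained in that of $F$. By symmetry, the two are
equal. Apply Corollary~\ref{c:det}.
\end{proof}

\chapter{Applications: tessellations of the cubic curves}\label{c:app}

\section{Crossing an edge}\label{s:cross}

Let $R$ be an edge of period $q$ and angle $\theta$ that lands at $F$.
Let $x$ be the periodic endpoint of $c(\theta)$. We call the side of $R$
with slightly greater angles its \emph{upper} side, and the other its
\emph{lower} side.

The rescaling argument below is of the kind used by Petersen and Zakeri
\cite{PZ} to study limits of rays.

\begin{lem}\label{l:limit}
For $G\in R$ close to $F$ and every angle $t$ of period $q$, there are
repelling fixed points $y^+(t)$ and $y^-(t)$ of $G^q$ with the following
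properties.
\begin{enumerate}
\item We have $G(y^\pm(t))=y^\pm(\si t)$. Relative to the crashing rays,
$y^+(t)$ lies on the side of the angles slightly greater than $t$, and
$y^-(t)$ on the side of those slightly smaller.
\item For maps near $G$ on the upper side of $R$, the ray $t$ lands at
the continuation of $y^-(t)$. On the lower side, it lands at the
continuation of $y^+(t)$.
\item As $G\to F$, both $y^\pm(t)$ tend to the landing point of the ray
$t$ for $F$.
\end{enumerate}
Moreover, for $F$ the ray $x$ lands at $z$.
\end{lem}

\begin{proof}
Let $g$ be the potential of $-a$ for $G$. Let $\Psi_G(u)$ be the point
of potential $\operatorname{Re}u$ on the ray of angle
$\operatorname{Im}u/2\pi$. The map $\Psi_G$ is holomorphic on the right
half-plane minus the slits
\[
(0,3^{-j}g]+2\pi it',\qquad
\text{where $j\ge0$ and $\si^j(t')$ is an endpoint of $c(\theta)$},
\]
and $G(\Psi_G(u))=\Psi_G(3u)$. The denominator of $t'-t$ divides
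$3^{j+1}(3^q-1)$. Hence $2\pi|t'-t|>2\cdot3^{-j-q}$ if $t'\ne t$. So,
when $g<3^{-q}$, the map $\psi_G(u)=\Psi_G(u+2\pi it)$ is defined on the
sector $|\arg u|<\pi/4$, except possibly on one real slit. It satisfies
$G^q(\psi_G(u))=\psi_G(3^qu)$. Consider the curves
\[
\Gamma_G^\pm=\{\psi_G(\rho e^{\pm i\pi/8}):0<\rho\le1\}.
\]

Fix $G$ first. As $\rho\to0$, the maps $u\mapsto\psi_G(\rho u)$ are
locally bounded on either half of the sector, and their limits take
values in $K(G)$. By Hurwitz's theorem, a non-constant limit would take
only escaping values. So every limit is a constant, necessarily fixed by
$G^q$. Hence $\Gamma_G^\pm$ lands at a fixed point $y^\pm(t)\in J(G)$.
This point is repelling, since $-a$ escapes. Property (1) is immediate.

If $\theta$ is increased by a small $\varepsilon$, each slit moves up by
$2\pi3^{-j}\varepsilon$. Then a sector $-\pi/4<\arg u<\delta$ with
$\delta>0$ is free of slits. By the preceding argument, the ray $t$
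lands together with the curve $\Gamma^-$. The landing of this curve at a
repelling point is stable, exactly as in (F2). The lower side is
symmetric, and (2) follows.

Now let $G\to F$ along a sequence for which the closures of
$\Gamma_G^\pm$ converge to a continuum $X^\pm_0$. The part of
$X_0^\pm$ outside $K(F)$ is the arc $\Gamma_F^\pm$, which lands together
with the ray $t$. So $X_0^\pm\cap K(F)$ is a continuum containing that
landing point.

Each point of this continuum is a value of a limit $\psi$ of maps
$\psi_G(\rho u)$ with $\rho\to0$. This limit takes values in $K(F)$ and
satisfies $F^q(\psi(u))=\psi(3^qu)$. If $\psi$ is constant, it is a
fixed point of $F^q$. Otherwise its image lies in a periodic Fatou
component. By Hurwitz's theorem its values escape under the maps $G$, so
this component does not belong to the marked cycle. Therefore
\[
X_0^\pm\cap K(F)\subset
\operatorname{Fix}(F^q)\cup\bigcup_jF^j(\ol U).
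\]
Each $F^j(\ol U)$ contains exactly one fixed point of $F^q$. By (F1),
two of these sets can meet only at that point. So every component of the
right-hand side contains exactly one fixed point. This proves (3).

Finally, take $t=x$ and $\rho=g$. The rescaled maps are defined on the
whole sector minus $(0,1]$, and they send $3^q$ to $G^q(-a)$. Any limit
thus takes a value in $U$, and so its entire image lies in $U$. Hence
$X_0^\pm$ meets $U$, and the ray $x$ lands at $z$.
\end{proof}

By (2), (3) and (F2), the portrait on either side of $R$ differs from
that of $F$ only in that the classes at the parabolic cycle may split.
It is thus described by a partition of the indices $1,\dots,N$.

\begin{dfn}[The partitions $P_i$]
For $0\le i\le k$, the classes of $P_i$ are the translates of
$\{1,\dots,i\}$ by multiples of $k$, and the set of all remaining
indices. For $N-k\le i\le N$, they are the translates of
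$\{i+1,\dots,N\}$ by multiples of $k$, and the set of all remaining
indices. Empty sets are discarded.
\end{dfn}

The two rules agree whenever both apply. We have $P_0=P_N$ and
$P_k=P_{N-k}$.

\begin{lem}\label{l:cross}
The chord $c(\theta)$ is a legal spike $s_i$ of $F$. The portraits on
the lower and upper sides of $R$ are given by $P_{i-1}$ and $P_i$,
respectively.
\end{lem}

\begin{proof}
By Lemma~\ref{l:limit}, we have $x=w_i$ for some $i$. Take a marking of
$F$. By Lemma~\ref{l:mark}, both $s_i$ and $c(\theta)$ are disjoint from
$\kappa$. Of the two critical chords that end at $x$, at most one has
this property. So $c(\theta)=s_i$.

Call the side of the crashing rays that corresponds to $(w_i,w_i^*)$
positive, and the other side negative. The points $y^\pm(w_j)$ are
negative for $j<i$ and positive for $j>i$. The point $y^-(w_i)$ is
negative, and $y^+(w_i)$ is positive. All of them are among the $r+1$
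fixed points near $z$. If $r=1$, there is exactly one such point on each
side, and the claim follows.

Let $r>1$. During $r$ iterates of $G^n$, the orbits of $y^+(w_i)$ and
$y^-(w_i)$ visit the negative side a different number of times. So they
are different cycles, and exactly one of the two points is central.

Suppose that $y^+(w_i)$ is central. Its $G^n$-orbit stays on the
positive side, so $i$ is the least index in its residue class modulo
$k$. Thus $i\le k$. It follows that $y^-(w_i)$ is the only one of the
$r+1$ points on the negative side. Hence $y^\pm(w_j)=y^-(w_i)$ for
$j<i$. For $i<j\le k$, the $G^n$-orbit of $y^\pm(w_j)$ is always
positive, so this point is central. Applying powers of $G^n$, we see
that the fibers of $y^-$ form $P_i$ and those of $y^+$ form $P_{i-1}$.

If $y^-(w_i)$ is central, the symmetric argument gives $i>N-k$ and the
same conclusion.
\end{proof}

\section{Edges with equal angles}

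\begin{prop}\label{p:inj}
Two edges with the same angle and a common marking coincide.
\end{prop}

\begin{proof}
Suppose that $R\ne R'$ have angle $\theta$ and marking $A$. For $t$ in a
small interval around $\theta$, let $R(t)$ and $R'(t)$ be the parameter
rays of angle $t$ next to $R$ and $R'$. We may assume that the two
families are disjoint and, by Lemma~\ref{l:mark}(2), that $A$ marks all
these rays. Fix an equipotential arc across each family.

Given $m$, choose angles $t_1<\dots<t_{3m}$ of edges in this interval,
with distinct periods so large that Lemma~\ref{l:mark}(3) applies. The
landing maps of $R(t_j)$ and $R'(t_j)$ have the common marking $A$. By
Lemma~\ref{l:cross}, both their tags contain $t_j$. By the Rigidity
Theorem, the two maps coincide. Hence the tails of $R(t_j)$ and
$R'(t_j)$ form an arc $\alpha_j$ from the first equipotential arc to the
second. These arcs are disjoint, since the periods are distinct.

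Let $\beta_j$ be the simple closed curve formed by $\alpha_j$,
$\alpha_{j+1}$ and the two equipotential segments between them. The
curves $\beta_1$ and $\beta_2$ meet exactly along $\alpha_2$. As we
travel along $\alpha_2$, the potential decreases at the start and
increases at the end. The B\"ottcher coordinate is holomorphic, so the
smaller angles lie on one hand at the start and on the other hand at the
end. Thus $\beta_1$ and $\beta_2$ cross, with intersection number
$\pm1$.

The same holds for $\beta_4$ and $\beta_5$, and so on. We obtain $m$
mutually disjoint pairs of curves, each with intersection number $\pm1$.
So $\Sp$ has genus at least $m$. Since $m$ is arbitrary and $\Sp$ is
algebraic, this is a contradiction.
\end{proof}

\section{Vertices, edges and escape regions}

\begin{proof}[Proof of the Theorem on Vertices]
There are finitely many edges of period $q$ and finitely many parabolic
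maps of ray period $q$. Away from them, by (F2), every dynamic ray of
period $q$ lands at a repelling point that moves holomorphically.

Suppose that no edge lands at $F$. Then the landing point of the ray
$w_1$ is a bounded holomorphic function on a punctured neighborhood of
$F$. By Lemma~\ref{l:hyp}, it extends to $F$ with value $z$. The
multiplier of the $q$-th iterate at this point equals $1$ at $F$ and has
modulus greater than $1$ elsewhere. This is impossible, so some edge
lands at $F$.

By Lemma~\ref{l:cross}, each edge at $F$ has a legal index. All these
edges inherit a marking of $F$, so by Proposition~\ref{p:inj} no index
occurs twice. By (F3), the partitions that can appear are as follows.

\begin{center}
\begin{tabular}{c|c|c|l}
$r$ & $k$ & legal indices & partitions, in cyclic order\\ \hline
$1$ & $1$ & $1$ & $\{1\}$\\
$1$ & $2$ & $1,2$ & $\{12\}$; \ $\{1\}\{2\}$\\
$1$ & $3$ & $1,2,3$ & $\{123\}$; \ $\{1\}\{23\}$; \ $\{12\}\{3\}$\\
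$>1$ & $1$ & $1,N$ & one class; \ all singletons\\
$>1$ & $2$ & $1,2,N-1,N$ & one class; \ only even indices joined;\\
 & & & pairs $\{2j-1,2j\}$; \ only odd indices joined
\end{tabular}
\end{center}

In each case the listed partitions are distinct. The edges at $F$ divide
a small neighborhood of $F$ into regions of constant portrait. Each
region lies on the upper side of one edge and on the lower side of the
next. If these edges have indices $i$ and $i'$, then $P_i=P_{i'-1}$ by
Lemma~\ref{l:cross}. So $i'$ is the legal index that cyclically follows
$i$ in the table. Hence every legal index occurs exactly once. The last
assertion is part of Corollary~\ref{c:det}.
\end{proof}

\begin{proof}[Proof of the Theorem on Edges]
A dead end corresponds to the first row of the table, and so it is
inactive. In the other cases, the edges with indices $1$ and $N$
separate the one-class partition from a proper refinement, so they are
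primary. Each remaining edge separates two partitions neither of which
refines the other, so it is secondary.

The angles of the edges give the legal spikes, and hence the $w_i$ with
legal indices in their correct order. The number of cycles that they
represent is $k$, and $r=1$ if and only if no two of them share a cycle.
If $r>1$, an iterate of $\si$ that takes $w_1$ to $w_{N-k+1}$ shifts all
indices by $-k$. So it recovers all the $w_i$ from $w_1,\dots,w_k$. This
determines the partitions.
\end{proof}

\begin{proof}[Proof of the Theorem on Escape Regions]
Let distinct edges $R_1$, $R_2$, of angles $t_1$, $t_2$, land at $F$ and
have the same kneading invariant. Let $A$ be a marking of $F$; it marks
both edges. The chords $c(t_1)$ and $c(t_2)$ are distinct spikes, so
they cross. Hence the two arcs of length $\frac13$ that they cut off
overlap, and the distance from $t_1$ to $t_2$ is less than $\frac13$.

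Move $t$ from $t_1$ to $t_2$ the short way. The endpoints of $c(t)$
sweep the symmetric difference of these two arcs. On either edge, the
rays with angles in $\si^j(A)$ lie on the same side of the crashing rays
as the $j$-th iterate of $a$. Since the kneading invariants agree, the
endpoints of $c(t)$ never meet the orbit of $A$.

Lift this motion to a family $T$ of parameter rays that starts at $R_1$.
By Lemma~\ref{l:mark}(2), all rays of $T$ have the marking $A$. By
Proposition~\ref{p:inj}, the last of them is $R_2$. So $R_1$ and $R_2$
lie in one escape region. The converse holds because the kneading
invariant is constant on escape regions.

Now let $R_1'$, $R_2'$ lie in the same region and land at $F'$, and let
$T'$ be the corresponding family. Suppose that the two pairs alternate.
Then $T$ contains one of the primed edges. The union $T\cup T'$ is an
arc of rays of angular length less than $\frac23$, so the four angles
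alternate as well. Hence the tags of $F$ and $F'$ intersect.

By Lemma~\ref{l:mark}(1), we can choose $A$ with all eventual periods
greater than the ray period of $F'$. Then $A$ marks $F'$ by
Lemma~\ref{l:mark}(3). The Rigidity Theorem gives $F=F'$.
\end{proof}

\backmatter

\end{document}
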